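# Sharp Stability for Decorated Reeb Spaces without Connectivity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry, Mio, Needham, Okutan and Russold proved that Reeb spaces decorated with barcodes are Gromov–Hausdorff stable when both fields satisfy a quantitative connectivity condition. We remove this condition in two ways. First, we introduce a *penalized Reeb radius*, which metrizes and decorates the Reeb space of any continuous map on a compact metric space. It extends the original construction and is Lipschitz stable, with the optimal constant, under no further hypothesis. Second, for the original construction we prove a bound for arbitrary fields which tends to zero exactly when the Reeb spaces converge. This bound halves the dependence on the Lipschitz constant for geodesic domains, and removes it to first order for smooth maps. We also determine the exact minimax error of recovering a decorated Reeb space from a noisy finite sample.

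## 1 Introduction

The Reeb space of a map $f:X\to M$ records the connected components of its level sets. Its stability under perturbations of $f$ on a fixed domain is well understood for real-valued maps [1, 11]. Results for varying domains include those for distance functions on geodesic spaces [12], interleaving bounds for Reeb graphs built from samples [2, 14], and stability theorems for the related function-Rips complexes [7, 13].

Curry, Mio, Needham, Okutan and Russold [10] introduced the *Reeb radius*, which has since also been used for Gromov–Wasserstein comparisons [6]. With it they metrize the Reeb space and attach a barcode to each of its points. Write $\mathsf B_f$ for the resulting decorated space, $\lambda>0$ for the slope used to define its barcodes, and $\Lambda=\max(1,1/\lambda)$. Their main theorem [10, §3.3] states that two *$(L,\epsilon)$-connected* fields at Gromov–Hausdorff distance $\delta$ satisfy
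$$d_{\rm GH}(\mathsf B_f,\mathsf B_g)\le \Lambda\big((2L+2)\delta+2\epsilon\big).\tag{1}$$
We know of no later improvement. In this paper we determine what is true without the connectivity hypothesis, and what the best constants are with it.

**Illustration of the Obstruction.** Take the unit circle with its Euclidean metric and its height function, and delete a short open arc around the lowest point. The field hardly changes. However, the two new endpoints can only be joined through the top of the circle, so their Reeb radius jumps from almost $0$ to almost $2$. There are two ways to respond. One can measure how much is gained by stepping across short gaps; this leads to a *gap function* $\eta_f$. Or one can allow such steps and charge $\mu$ times the length of the longest; this leads to a decorated space $\mathsf B_f^\mu$ with the same underlying Reeb space.

**Summary of Main Results.**

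- For **all** continuous maps on compact metric spaces, including finite ones,
$$d_{\rm GH}(\mathsf B^\mu_f,\mathsf B^\mu_g)\le 2\Lambda(\mu+1)\delta;$$
see Theorem 8. We have $\mathsf B_f^\mu=\mathsf B_f$ for $(\mu,0)$-connected fields, and for $2\mu$-Lipschitz maps on geodesic spaces.
- For the original construction, on **all** fields for which it is defined,
$$d_{\rm GH}(\mathsf B_f,\mathsf B_g)\le\Lambda\big(2\delta+\max(\eta_f(2\delta),\eta_g(2\delta))\big);$$
see Theorem 9. This implies (1). On geodesic spaces it replaces $2L$ by $L$, and for $C^2$ maps on closed manifolds it gives $\Lambda(2\delta+O(\delta^2))$. On geodesic spaces it also suffices to assume $(L,\epsilon)$-connectivity of just one field, at the price of the constant $3L$; see Corollary 10.
- The constants $2L$, $L$ and $3L$ are each attained, together with the other terms in the bounds; see Theorem 11. In particular, (1) cannot be improved on its own class, and Theorems 8 and 9 are sharp.
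- Along a convergent sequence of fields, the bound of Theorem 9 tends to zero **if and only if** the Reeb spaces converge; see Theorem 13. The original construction is discontinuous at every nonconstant field, so some correction is unavoidable.
- We lower the finite approximation error $\Lambda((5L+2)\delta+3\epsilon)$ of [10, §4.2] to $\Lambda((2L+2)\delta+2\epsilon)$, allow noisy samples, and compute the minimax error; see Theorems 16 and 17.

Moving chains along a correspondence is the idea behind the proof of (1), and behind the stability of single linkage clustering [5]. Our penalty is modeled on the Pasch–Hausdorff envelope [15].

## 2 Decorated Reeb Spaces

We recall the constructions of [10] and then introduce their penalized versions.

### 2.1 Fields and the Reeb Radius

Fix a metric space $M$. A **compact field** $(X,f)$ is a nonempty compact metric space $X$ with a continuous map $f:X\to M$. It is a **Peano field** if $X$ is also connected and locally path connected, which is the standing assumption of [10]. The **Reeb space** $R_f$ is the quotient of $X$ by the connected components of the level sets of $f$, and $[x]$ denotes the class of $x$.

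The **Reeb radius** of a Peano field is
$$\rho_f(x,x')=\inf_\gamma\max_t d_M\big(f(x),f(\gamma(t))\big),$$
where $\gamma$ ranges over paths from $x$ to $x'$. It satisfies the triangle inequality and vanishes exactly when $[x]=[x']$ [10, §2.3]. Local path connectedness then makes $\rho_f$ continuous on $X\times X$. By compactness, the **connectivity modulus**
$$\omega_f(t)=\max\{\rho_f(x,x'):d_X(x,x')\le t\}$$
is right-continuous, with $\omega_f(0)=0$.

The field is **$(L,\epsilon)$-connected** if $\omega_f(t)\le Lt+2\epsilon$ for all $t$. On a geodesic space this holds whenever $d_M(f(x),f(x'))\le Ld_X(x,x')+2\epsilon$ for all $x,x'$.

### 2.2 Chains and the Gap Function

A **chain** from $x_0$ to $x_n$ is a sequence $P=(x_0,\dots,x_n)$ in $X$ with $n\ge1$. We set
$$\operatorname{mesh}P=\max_i d_X(x_i,x_{i+1}),\qquad \operatorname{rad}P=\max_i d_M(f(x_0),f(x_i)).$$

**Definition 1 (Gap function).** For a Peano field and $t\ge0$, let
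$$\eta_f(t)=\inf_{t'>t}\ \sup\{\rho_f(x_0,x_n)-\operatorname{rad}P:\operatorname{mesh}P\le t'\}.$$

This function is nonnegative, bounded, nondecreasing and right-continuous. Every chain satisfies
$$\rho_f(x_0,x_n)\le\operatorname{rad}P+\eta_f(\operatorname{mesh}P).\tag{2}$$

**Proposition 2.** *Let $(X,f)$ be a Peano field.*

1. *We have $\eta_f(t)\le\omega_f(t)$. In particular, $\eta_f(t)\to0$ as $t\to0$.*
2. *If $X$ is geodesic, then $\eta_f(t)\le\omega_f(t/2)$.*
3. *If $X$ is a closed Riemannian manifold, $M=\mathbb R^m$, and $f$ is $C^2$ with $\|(f\circ\gamma)''\|\le K$ along all unit speed geodesics, then $\eta_f(t)\le Kt^2/8$.*

*Proof.* The three bounds are right-continuous in $t$, so it suffices to consider a chain $P$ of mesh at most $t$. Fix $\xi>0$.

For (1), join $x_i$ to $x_{i+1}$ by a path along which $f$ stays within $\omega_f(t)+\xi$ of $f(x_i)$. Along the concatenation, $f$ stays within $\operatorname{rad}P+\omega_f(t)+\xi$ of $f(x_0)$.

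For (2), join each of $x_i$ and $x_{i+1}$ in this way to a midpoint between them, and reverse the second path.

For (3), join consecutive points by minimizing geodesics. On each, $f$ is within $Kt^2/8$ of the affine interpolation of its endpoint values. By convexity, that interpolation stays in the closed ball of radius $\operatorname{rad}P$ about $f(x_0)$. ∎

We call a Peano field **$(\mu,\epsilon)$-regular** if $\eta_f(t)\le\mu t+2\epsilon$ for all $t$. An $(L,\epsilon)$-connected field is therefore $(L,\epsilon)$-regular, and it is $(L/2,\epsilon)$-regular if its domain is geodesic.

### 2.3 The Penalized Reeb Radius

**Definition 3 (Penalized Reeb radius).** For a compact field and $\mu>0$, let
$$\rho^\mu_f(x,x')=\inf_P\big(\operatorname{rad}P+\mu\operatorname{mesh}P\big),$$
where $P$ ranges over chains from $x$ to $x'$.

**Proposition 4.** *Let $(X,f)$ be a compact field.*

1. *The function $\rho_f^\mu$ satisfies the triangle inequality, and $\rho_f^\mu(x,x')\le d_M(f(x),f(x'))+\mu d_X(x,x')$.*
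2. *We have $\rho_f^\mu(x,x')=0$ if and only if $[x]=[x']$.*
3. *If $(X,f)$ is a $(\mu,\epsilon)$-regular Peano field, then $\rho_f-2\epsilon\le\rho_f^\mu\le\rho_f$.*

*Proof.* (1) Both $\operatorname{rad}$ and $\operatorname{mesh}$ are subadditive under concatenation. For the upper bound, use the chain $(x,x')$.

(2) Two points of a connected set are joined within it by chains of arbitrarily small mesh. This proves one direction.

Conversely, take chains $P_j$ from $x$ to $x'$ whose radius and mesh tend to zero. A subsequence of their underlying sets converges in Hausdorff distance to a compact set $C$. This set contains $x$ and $x'$, and $f$ is constant on it. Suppose $C$ were the union of two nonempty compact sets at distance $3\xi>0$. For large $j$, the chain $P_j$ would lie in the union of their $\xi$-neighborhoods and meet both, so its mesh would be at least $\xi$. Hence $C$ is connected.

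(3) Sampling a path finely gives the upper bound. The lower bound follows from (2) of Section 2.2, that is, from $\rho_f(x_0,x_n)\le\operatorname{rad}P+\mu\operatorname{mesh}P+2\epsilon$. ∎

### 2.4 Metrics and Decorations

Let $\sigma$ be either $\rho_f$ or $\rho_f^\mu$. Then
$$d_\sigma([x],[x'])=2\max(\sigma(x,x'),\sigma(x',x))$$
is a metric on $R_f$, denoted $d_f$ or $d_f^\mu$ respectively. The projection from the compact space $X$ is continuous for this metric, so the metric induces the quotient topology.

**Definition 5 (Barcode decoration).** Fix $\lambda>0$, $c\ge0$, a degree $k\ge0$ and a coefficient field. Attach to $[x]$ the degree $k$ persistence diagram of
$$\Sigma_x^t=\mathrm{VR}^t\big(\{z\in X:\sigma(x,z)\le\lambda t+c\}\big),\qquad t\ge0,$$
where $\mathrm{VR}^t$ consists of the finite subsets of $d_X$-diameter at most $t$. We denote $(R_f,d_\sigma)$ with this decoration by $\mathsf B_f$ when $\sigma=\rho_f$, and by $\mathsf B_f^\mu$ when $\sigma=\rho_f^\mu$.

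The space $\mathsf B_f$ is that of [10, §2.4]. By Proposition 4, $\mathsf B_f^\mu=\mathsf B_f$ for every $(\mu,0)$-regular field.

For $t<t'$, the map $H_k(\Sigma^t_x)\to H_k(\Sigma^{t'}_x)$ factors through $H_k(\mathrm{VR}^tA)\to H_k(\mathrm{VR}^{t'}A)$ for a totally bounded set $A$. It therefore has finite rank [9]. So the diagrams exist, and their bottleneck distance equals the interleaving distance of the modules [8].

## 3 Gromov–Hausdorff Stability

### 3.1 Comparing Fields and Decorations

An **$(r,s)$-correspondence** between $(X,f)$ and $(Y,g)$ is a relation $\mathcal R\subset X\times Y$ projecting onto both factors, such that
$$|d_X(x,x')-d_Y(y,y')|\le2r,\qquad d_M(f(x),g(y))\le s$$
for all $(x,y),(x',y')\in\mathcal R$. The distance $d_{\rm GH}$ is the infimum of those $r$ for which an $(r,r)$-correspondence exists. The same definition applies to decorated spaces, with the bottleneck distance in place of $d_M$.

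**Lemma 6.** *Let $\mathcal R$ be an $(r,s)$-correspondence containing $(x,y)$ and $(x',y')$. For each chain $Q$ from $y$ to $y'$, there is a chain $P$ from $x$ to $x'$ with*
$$\operatorname{mesh}P\le\operatorname{mesh}Q+2r,\qquad\operatorname{rad}P\le\operatorname{rad}Q+2s.$$

*Proof.* Replace each point of $Q$ by a corresponding point, using $x$ and $x'$ at the ends. ∎

The next lemma is the argument of [10, §3.3], which follows [9].

**Lemma 7.** *Let $\sigma,\sigma'$ be radii on $X,Y$, each original or penalized. Let $\mathcal R$ be an $(r,s)$-correspondence, and suppose that $\Delta\ge2r$ and*
$$|\sigma(x,x')-\sigma'(y,y')|\le\Delta\quad\text{for all }(x,y),(x',y')\in\mathcal R.$$
*Then the associated decorated spaces are at distance at most $\Lambda\Delta$.*

*Proof.* The induced correspondence between the Reeb spaces distorts distances by at most $2\Delta$.

Fix $(x,y)\in\mathcal R$ and put $\theta=\max(2r,\Delta/\lambda)\le\Lambda\Delta$. Choose maps $F:X\to Y$ and $G:Y\to X$ that send points to corresponding points. They induce simplicial maps $\Sigma_x^t\to\Sigma_y^{t+\theta}$ and $\Sigma_y^t\to\Sigma_x^{t+\theta}$.

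If $\alpha$ is a simplex of $\Sigma_x^t$, then $\alpha\cup GF(\alpha)$ has diameter at most $t+4r$, so it is a simplex of $\Sigma_x^{t+2\theta}$. Thus $GF$ is contiguous to the inclusion, and likewise for $FG$. The two modules are therefore $\theta$-interleaved. ∎

Our estimates on radii also compare the filtration decorations $(X,\sigma(x,\cdot))$ of [10]. The upper bounds in the next two subsections hold for those decorations with $\Lambda$ replaced by $1$.

### 3.2 Stability of Penalized Reeb Spaces

**Theorem 8 (Unconditional stability).** *Let $(X,f)$ and $(Y,g)$ be compact fields at distance $\delta$, and let $\mu>0$. Then*
$$d_{\rm GH}(\mathsf B_f^\mu,\mathsf B_g^\mu)\le2\Lambda(\mu+1)\delta.$$
*More precisely, for pairs $(x,y),(x',y')$ in any $(r,s)$-correspondence,*
$$|\rho_f^\mu(x,x')-\rho_g^\mu(y,y')|\le2\mu r+2s.\tag{3}$$

*Proof.* By Lemma 6, transferring a chain in either direction raises $\operatorname{rad}+\mu\operatorname{mesh}$ by at most $2s+2\mu r$. This gives (3). Apply Lemma 7 with $r=s>\delta$, and let $r\downarrow\delta$. ∎

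### 3.3 Stability of the Original Construction

**Theorem 9.** *Let $(X,f)$ and $(Y,g)$ be Peano fields at distance $\delta$. Then*
$$d_{\rm GH}(\mathsf B_f,\mathsf B_g)\le\Lambda\big(2\delta+\max(\eta_f(2\delta),\eta_g(2\delta))\big).\tag{4}$$
*If $Y$ is geodesic, there is also a bound that does not involve the regularity of $g$:*
$$d_{\rm GH}(\mathsf B_f,\mathsf B_g)\le\Lambda\big(2\delta+\omega_f(3\delta)\big).\tag{5}$$

Proposition 2 gives the following special cases.

**Corollary 10.** *The distance $d_{\rm GH}(\mathsf B_f,\mathsf B_g)$ is at most:*

- **(a)** *$\Lambda((2L+2)\delta+2\epsilon)$, if both fields are $(L,\epsilon)$-connected;*
- **(b)** *$\Lambda((L+2)\delta+2\epsilon)$, if in addition both domains are geodesic;*
- **(c)** *$\Lambda((3L+2)\delta+2\epsilon)$, if one field is $(L,\epsilon)$-connected and the other has a geodesic domain;*
- **(d)** *$\Lambda(2\delta+K\delta^2/2)$, if both fields are as in Proposition 2(3).*

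*Proof of Theorem 9.* Let $(x,y),(x',y')$ belong to an $(r,s)$-correspondence, and fix $\xi>0$. Sampling a nearly optimal path gives a chain $Q$ from $y$ to $y'$ with $\operatorname{mesh}Q\le\xi$ and $\operatorname{rad}Q\le\rho_g(y,y')+\xi$. Apply Lemma 6 and inequality (2), and let $\xi\to0$. We obtain
$$\rho_f(x,x')\le\rho_g(y,y')+2s+\eta_f(2r).\tag{6}$$
This and the symmetric inequality allow us to apply Lemma 7. Taking $r=s\downarrow\delta$ and using right-continuity proves (4).

Now suppose $Y$ is geodesic. Take a chain $(x_i)$ from $x$ to $x'$ of mesh at most $\xi$ and radius at most $\rho_f(x,x')+\xi$. Transfer it to a chain $(y_i)$ from $y$ to $y'$, and join consecutive points $y_i$ by geodesics.

A point $z$ on the resulting path lies within $r+\xi$ of some $y_i$. If $w\in X$ corresponds to $z$, then $d_X(x_i,w)\le3r+\xi$. Since $d_M(f(x_i),f(w))\le\rho_f(x_i,w)$, we get
$$d_M(g(y),g(z))\le2s+d_M(f(x),f(w))\le2s+\rho_f(x,x')+\xi+\omega_f(3r+\xi).$$
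Hence $\rho_g(y,y')\le\rho_f(x,x')+2s+\omega_f(3r)$. Combine this with (6) and $\eta_f(2r)\le\omega_f(3r)$, and conclude as before. ∎

For $\lambda\ge1$, the coefficient $2$ in (d) cannot be lowered. Indeed, let $f(X)=[-1,1]$ and $g=(1+\xi)f$, so that $\delta\le\xi$. The Reeb spaces have diameters $4$ and $4+4\xi$, so their distance is at least $2\xi$. We do not claim that the coefficient of $\delta^2$ is optimal.

### 3.4 Sharpness

**Theorem 11.** *Let $L,\delta,\lambda>0$, $\epsilon,c\ge0$ and $k\ge1$. In each of the cases (a), (b), (c) of Corollary 10, there are real-valued fields at distance exactly $\delta$ that satisfy the hypotheses and attain the bound.*

Equality then holds in (4) for (a) and (b), and in (5) for (c). Taking $\epsilon=0$ and $L=\mu$ in (a) shows that Theorem 8 is sharp. It also shows that no other extension of $\mathsf B_f$ from the $(\mu,0)$-connected fields has a smaller Lipschitz constant.

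*Proof.* **The construction.** Choose $(a,\ell)$ according to the case:

| Case | $a$ | $\ell$ |
|---|---|---|
| (a) | $2L\delta+2\epsilon$ | $a/L$ |
| (b) | $L\delta+2\epsilon$ | $\delta$ |
| (c) | $3L\delta+2\epsilon$ | $\delta$ |

Put $\Delta=a+2\delta$, so that the bound to be attained is $\Lambda\Delta$. Fix $H>\max(a,c)$ and put $b=(H+2\delta)/L$.

Let $\Gamma$ be the metric tree with center $o$ and three arms $[o,e_i]$ of length $\ell+b$. Its diameter is $D=2(\ell+b)$. Let $p_i$ be the point of the $i$th arm at distance $\ell$ from $o$. We call $\bigcup_i[o,p_i]$ the *cap* and the segments $[p_i,e_i]$ the *legs*.

Form $X$ by attaching at $p_1$ a round $k$-sphere $S$ of radius
$$T>(H-c+2\Delta)/\lambda+D.$$
Let $d$ be the length metric on $X$. For $u\ge0$, put
$$d^{(u)}(x,x')=\min\Big(d(x,x'),\ \min_{i\ne j}\big(d(x,p_i)+u+d(p_j,x')\big)\Big).$$
This is the pseudometric obtained by joining each pair $p_i,p_j$ by a bridge of length $u$, since a shortest route never needs two bridges. We give $X$ the metric $d_X=d^{(2\delta)}$, which induces the same topology as $d$. In cases (b) and (c), $d_X=d$.

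Let $q:X\to Y$ identify $p_1,p_2,p_3$ to a single point $p$. In cases (a) and (b), give $Y$ its length metric, which is induced by $d^{(0)}$. Then $q$ distorts distances by at most $2\delta$.

In case (c), also fold the three segments of the cap onto one segment of length $3\delta$, stretching each by the factor $3$, and give $Y$ the length metric. To estimate the distortion, regard $S$ as part of the first arm. Let $\tau\in[0,\delta]$ be the distance to $\{p_1,p_2,p_3\}$ on the cap, and let $\tau=0$ elsewhere. For two points with values $\tau$ and $\tau'$, the difference $d_X-q^*d_Y$ equals
$$-2|\tau-\tau'|\quad\text{on the same arm},\qquad 2\delta-\tau-\tau'-3|\tau-\tau'|\quad\text{on different arms}.$$
Both quantities lie in $[-2\delta,2\delta]$.

Define $f$ and $g$ to be affine on each leg and each segment of the cap, with these values:

| | $o$ | $p_i$ and $S$ | $e_i$ |
|---|---|---|---|
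| $f$ | $a+\delta$ | $\delta$ | $-H-\delta$ |
| $g\circ q$ | $a$ | $0$ | $-H$ |

The graph of $q$ is then a $(\delta,\delta)$-correspondence.

**The hypotheses.** In case (a), $g$ is $L$-Lipschitz on the geodesic space $Y$. The function $f$ is $L$-Lipschitz for $d$, so $\rho_f\le Ld$. Moreover,
$$\rho_f(x,x')\le Ld(x,p_i)+a+Ld(p_j,x')=L\big(d(x,p_i)+2\delta+d(p_j,x')\big)+2\epsilon.$$
Thus $\rho_f\le Ld_X+2\epsilon$.

In cases (b) and (c), both domains are geodesic. In (b), each of $f$ and $g$ is the sum of an $L$-Lipschitz function and a function with values in $[0,2\epsilon]$. In (c), this is true of $g$. Such fields are $(L,\epsilon)$-connected.

**The metrics.** For $i\ne j$, every path from $e_i$ to $e_j$ passes through $o$, so $\rho_f(e_i,e_j)=H+\Delta$.

On the other hand, $Y$ is the union of two path connected sets: the image $Y_+$ of the cap, and the image $Y_-$ of the legs and $S$. On each of them, $g$ takes values in an interval of length at most $H$. Among any three points of $Y$, two lie in the same set, and these have $d_g$-distance at most $2H$. Every correspondence between $R_f$ and $R_g$ therefore has distortion at least $2\Delta$. This gives $d_{\rm GH}(\mathsf B_f,\mathsf B_g)\ge\Delta$.

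**The barcodes.** Let $U$ be the persistence module at $[e_2]\in R_f$, and let $W$ be the module at an arbitrary $[y]\in R_g$. Put $t_0=(H-c)/\lambda>0$.

Considering $Y_-$ and $Y_+\cup S$, we see that $\rho_g(y,z)\le H$ for all $z\in S$. Hence $\mathrm{VR}^{t_0}(S)\subset\Sigma_y^{t_0}$. We claim that
$$W^{t_0}\to W^t\ \text{ is nonzero for }t_0\le t<T.\tag{7}$$
Collapsing $Y\setminus S$ to $p$ is a $1$-Lipschitz retraction onto $S$, so it gives a simplicial map $\Sigma_y^t\to\mathrm{VR}^t(S)$. View $S$ as the sphere of radius $T$ about $0\in\mathbb R^{k+1}$. As $t<T$, linear extension maps $\mathrm{VR}^t(S)$ into $\mathbb R^{k+1}\setminus\{0\}$. A sufficiently fine triangulation of $S$ gives a cycle in $\mathrm{VR}^{t_0}(S)$ whose image generates $H_k(\mathbb R^{k+1}\setminus\{0\})$. This proves (7).

Suppose that $U$ and $W$ are $\theta$-interleaved with $\theta<\Delta/\lambda$. Every point $z\in S$ has $\rho_f(e_2,z)=H+\Delta>\lambda(t_0+\theta)+c$. So all vertices of $\Sigma_{e_2}^{t_0+\theta}$ lie in $\Gamma$, and they span a full simplex at scale $D$. Since $k\ge1$, the map $U^{t_0+\theta}\to U^{t_0+\theta+D}$ is zero.

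The interleaving now forces $W^{t_0}\to W^{t_0+2\theta+D}$ to be zero. This contradicts (7), by the choice of $T$. Thus the barcode at $[e_2]$ is at distance at least $\Delta/\lambda$ from every barcode of $\mathsf B_g$.

We have shown that $d_{\rm GH}(\mathsf B_f,\mathsf B_g)\ge\Lambda\Delta$. The bounds of Corollary 10 are strictly increasing in $\delta$. So equality holds, and the two fields are at distance exactly $\delta$. ∎

**Remark 12.** The restriction $\lambda>0$ is necessary. Suppose $\lambda=0$ and $c>0$. Use case (b) with $\epsilon=0$, with $\delta$ so small that $a\le c$, and with $H=c$. For any $t_0>0$, the argument above excludes all $\theta$-interleavings with $t_0+2\theta+D<T$. As $T$ is arbitrary, there is no bound in terms of $L$ and $\delta$.

### 3.5 A Criterion for Convergence

The gap term in (4) is needed along every sequence of fields, and not only in the worst case.

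**Theorem 13.** *Let $(X_n,f_n)$ and $(X,f)$ be Peano fields at distance $\delta_n\to0$. The following are equivalent:*

- **(i)** *$\eta_{f_n}(2\delta_n)\to0$;*
- **(ii)** *$d_{\rm GH}(\mathsf B_{f_n},\mathsf B_f)\to0$;*
- **(iii)** *the undecorated spaces $(R_{f_n},d_{f_n})$ converge to $(R_f,d_f)$ in Gromov–Hausdorff distance;*
- **(iv)** *$\omega_{f_n}(t_n)\to0$ for every sequence $t_n\to0$.*

*Proof.* Proposition 2 gives (iv)⇒(i), Theorem 9 gives (i)⇒(ii), and (ii)⇒(iii) is immediate.

Assume (iii), and suppose that (iv) fails. Regard $d_{f_n}$ and $d_f$ as pseudometrics on $X_n$ and $X$. After passing to a subsequence, there are $\kappa>0$ and $x_n,x_n'\in X_n$ with
$$d_{X_n}(x_n,x_n')\to0,\qquad d_{f_n}(x_n,x_n')\ge\kappa.$$
All $o(1)$ terms below are uniform in the points involved.

Choose $(r_n,r_n)$-correspondences with $r_n\to0$, and maps $F_n:X_n\to X$ sending points to corresponding points. Inequality (6) involves only the gap function of $f$, and gives
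$$d_f(F_nx,F_nx')\le d_{f_n}(x,x')+o(1).\tag{8}$$
The image of $F_n$ is $2r_n$-dense for $d_X$, and hence $o(1)$-dense for $d_f$.

By (iii), there are maps $\Phi_n:R_f\to(X_n,d_{f_n})$ with distortion $o(1)$ and $o(1)$-dense image. Define $h_n:R_f\to R_f$ by $h_n(z)=[F_n\Phi_nz]$. By (8), $h_n$ increases distances by at most $o(1)$ and has $o(1)$-dense image.

Since $R_f$ is compact, the Arzelà–Ascoli diagonal argument gives a subsequence of the $h_n$ converging uniformly to a nonexpanding map $h$. Its image is dense and compact, so $h$ is onto. A nonexpanding surjection of a compact metric space onto itself is an isometry [3, Theorem 1.6.15].

Choose $z_n,z_n'$ such that $\Phi_nz_n$ and $\Phi_nz_n'$ are within $d_{f_n}$-distance $o(1)$ of $x_n$ and $x_n'$. Using (8) again,
$$\kappa-o(1)\le d_f(z_n,z_n')=d_f(hz_n,hz_n')\le d_f(F_nx_n,F_nx_n')+o(1).$$
The right side tends to zero, because $d_X(F_nx_n,F_nx_n')\to0$ and $\rho_f$ is continuous. This is a contradiction. ∎

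**Corollary 14.** *The assignment $(X,f)\mapsto\mathsf B_f$ is continuous on the class of fields with geodesic domain. On the class of all Peano fields, it is discontinuous at every field for which $f$ is nonconstant.*

*Proof.* The first statement follows from (5). For the second, take a loop $\gamma:[0,1]\to X$ along which $f$ is nonconstant. Set
$$X_n=(X\times\{0\})\cup\{(\gamma(t),t/n):0\le t\le1\}\subset X\times\mathbb R,$$
with the maximum metric and $f_n(x,u)=f(x)$. Projection shows that these Peano fields converge to $(X,f)$. The ends of the added arc are at distance $1/n$, but every path between them covers the whole arc. So (iv) fails. ∎

## 4 Decorated Reeb Spaces for Point Clouds

The space $\mathsf B_g^\mu$ is defined for a finite field $(V,g)$ without any choice of neighborhood graph.

### 4.1 An Algorithm for the Penalized Radius

Fix $v_1\in V$. Order $V=\{v_1,\dots,v_n\}$ so that $u_j=d_M(g(v_1),g(v_j))$ is nondecreasing, and put $V_j=\{v_1,\dots,v_j\}$. We use incremental spanning trees, as is done in two-parameter clustering [4].

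**Algorithm 1.** Set $\varrho(v_1)=0$ and $\varrho(w)=\infty$ for $w\ne v_1$. Let $T_1$ be the tree with the single vertex $v_1$. For $j=2,\dots,n$:

1. Add to $T_{j-1}$ all edges from $v_j$ to $V_{j-1}$, and compute a minimum spanning tree $T_j$ of this graph.
2. For each $w\in V_j$, find the length $m_j(w)$ of the longest edge on the path in $T_j$ from $v_1$ to $w$, with $m_j(v_1)=0$.
3. Replace $\varrho(w)$ by $\min(\varrho(w),u_j+\mu m_j(w))$.

**Proposition 15.** *Algorithm 1 returns $\varrho=\rho_g^\mu(v_1,\cdot)$ in time $O(n^2\log n)$.*

The proof is in the appendix.

### 4.2 Optimal Finite Approximations

**Theorem 16.** *Let $(X,f)$ be a $(\mu,\epsilon)$-regular Peano field, and let $(V,g)$ be any compact field within distance $\delta$ of it. Then*
$$d_{\rm GH}(\mathsf B_f,\mathsf B_g^\mu)\le2\Lambda\big((\mu+1)\delta+\epsilon\big).$$

*Proof.* For $r>\delta$, take an $(r,r)$-correspondence. Proposition 4(3) and inequality (3) show that, along it,
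$$|\rho_f-\rho_g^\mu-\epsilon|\le2(\mu+1)r+\epsilon.\tag{9}$$
Apply Lemma 7 with $\Delta=2(\mu+1)r+2\epsilon$, and let $r\downarrow\delta$. ∎

For an $(L,\epsilon)$-connected field we may take $\mu=L$, or $\mu=L/2$ if $X$ is geodesic. The samples considered in [10, §4.2] are subsets of $X$ within field distance $\delta$, and the graph used there is built at scale $3\delta$. Theorem 16 requires neither $V\subset X$ nor knowledge of $\delta$.

The theorem also gives consistency for every Peano field. Since $\eta_f$ is bounded and tends to zero at $0$, the field is $(\mu,\epsilon_\mu)$-regular with $\epsilon_\mu\to0$ as $\mu\to\infty$. So $\mathsf B_{g_n}^{\mu_n}\to\mathsf B_f$ whenever the samples are at distance $\delta_n$, $\mu_n\to\infty$ and $\mu_n\delta_n\to0$.

An **estimator** is any rule assigning a barcode-decorated metric space to each finite real-valued field. Its **risk** on a class $\mathcal C$ is the supremum of the distance between its output on $(V,g)$ and $\mathsf B_f$. The supremum runs over all $(X,f)\in\mathcal C$ and all finite $(V,g)$ within distance $\delta$ of $(X,f)$.

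**Theorem 17.** *Let $L,\delta>0$ and $k\ge1$. Let $\mathcal C$ be either the class of real-valued $(L,\epsilon)$-connected fields, with $\mu=L$, or its subclass with geodesic domains, with $\mu=L/2$. The least possible risk on $\mathcal C$ is*
$$\Lambda\big(2(\mu+1)\delta+\epsilon\big).$$
*For $\epsilon=0$, it is attained by $\mathsf B_g^\mu$ simultaneously for all $\delta$.*

*Proof.* Fix $0<\delta'<\delta$. Apply the construction of Theorem 11, in case (a) or (b), with $2\delta'$ in place of $\delta$. It gives fields $(X,f),(Y,g)\in\mathcal C$ and a continuous surjection $q:X\to Y$ whose graph is a $(2\delta',2\delta')$-correspondence, with
$$d_{\rm GH}(\mathsf B_f,\mathsf B_g)=2\Lambda\big(2(\mu+1)\delta'+\epsilon\big).$$
Equip $X$ with the metric $(d_X+q^*d_Y)/2$ and the function $(f+g\circ q)/2$. This compact field is within $\delta'$ of both fields, so a sufficiently dense finite subset of it is within $\delta$ of both. By the triangle inequality, any output on that subset is at distance at least $\Lambda(2(\mu+1)\delta'+\epsilon)$ from $\mathsf B_f$ or from $\mathsf B_g$. Letting $\delta'\uparrow\delta$ proves the lower bound.

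For $\epsilon=0$, the upper bound is Theorem 16. For $\epsilon>0$, we recenter the estimate. Given $(V,g)$, output $E=V\times[0,1]$, with distance $d_g^\mu(v,w)+2\epsilon$ between distinct points $(v,\alpha)$ and $(w,\beta)$. Decorate $(v,\alpha)$ as in Definition 5, using the function $\rho_g^\mu(v,\cdot)+\epsilon$ on $V$.

Take an $(r,r)$-correspondence between $X$ and $V$ with $r>\delta$. A compact metric space has at most continuum many points. So for each $v$ we can choose a surjection $j_v$ from $[0,1]$ onto the set of points corresponding to $v$.

Put $\Delta=2(\mu+1)r+\epsilon$. By (9), the surjection $E\to R_f$ given by $(v,\alpha)\mapsto[j_v(\alpha)]$ distorts distances by at most $2\Delta$. The interleaving argument of Lemma 7 shows that it changes barcodes by at most $\Lambda\Delta$. Let $r\downarrow\delta$. ∎

For $\epsilon>0$, this optimal estimator is infinite. The finite estimator $\mathsf B_g^\mu$ exceeds its risk by at most $\Lambda\epsilon$.

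## A Appendix

*Proof of Proposition 15.* We show by induction that $m_j(w)$ is the least mesh of a chain from $v_1$ to $w$ inside $V_j$. In a minimum spanning tree of a graph, the ends of any edge are joined by a tree path whose edges are no longer than that edge. Inductively, any two points $w,w'\in V_j$ are therefore joined in $T_j$ by edges of length at most $d_V(w,w')$. So every chain in $V_j$ can be replaced by the tree path without increasing its mesh.

A chain starting at $v_1$ and contained in $V_j$ has radius at most $u_j$. If $v_j$ is its point of largest index, its radius is exactly $u_j$. Hence
$$\rho_g^\mu(v_1,w)=\min_{j:\,w\in V_j}\big(u_j+\mu m_j(w)\big),$$
which is the value returned.

Each iteration applies Kruskal's algorithm to fewer than $2n$ edges and traverses one tree. It takes time $O(n\log n)$, and there are $n-1$ iterations. ∎
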